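\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Bridge splittings that need many perturbations]
{Bridge splittings that need arbitrarily many perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2 \le p < q$ be coprime.
We show that the two sides of the genus one $b$-bridge splitting of the $(p,q)$-torus knot
can be exchanged by an isotopy if and only if $b \ge \min\{p, q-p\}$.
Hence no function of genus and bridge number bounds the number of perturbations
needed to relate two bridge splittings with the same underlying Heegaard splitting.
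\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A {\em $(g,b)$-splitting} of a knot $K$ in a closed oriented $3$-manifold $M$ is
a genus $g$ Heegaard splitting $M = H_- \cup_\Sigma H_+$ such that
$K$ meets each handlebody in a trivial system of $b \ge 1$ arcs.
The notion goes back to Schubert \cite{Schubert} for $g=0$; see \cite{Doll} for higher genus.
We denote a splitting by its surface $\Sigma$, and we write $\overline{\Sigma}$ for the splitting with $H_-$ and $H_+$ exchanged.
Two splittings are {\em equivalent} if an isotopy of the pair $(M,K)$ carries one to the other, respecting the labels $\pm$.
If $\Sigma$ and $\overline{\Sigma}$ are equivalent, then $\Sigma$ is {\em flippable}.

Two bridge splittings of $K$ with the same underlying Heegaard splitting
are related by {\em perturbations}, which raise $b$ and keep $g$ fixed \cite{Hayashi}, \cite{Zupan1}.
This is a counterpart of the Reidemeister--Singer theorem, and it has its own stabilization problem:
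is the number of perturbations bounded in terms of the genus and the bridge numbers?
For Heegaard splittings, linear bounds on the number of stabilizations were given by
Rubinstein and Scharlemann \cite{RS} for non-Haken manifolds and by Johnson \cite{Johnson2} in general.
Examples that need linearly many are in \cite{Bachman}, \cite{HTT}, \cite{Johnson1}.
For bridge splittings, Johnson and Tomova \cite{JT} showed that
a high distance $n$-bridge sphere ($n \ge 3$) needs exactly $n$ perturbations to become flippable.
They also gave lower bounds in higher genus, which are at most linear in $g$ and $b$.
As far as we know, no example exceeding a linear bound has been given.

In this paper, we show that in positive genus there is no bound at all, even for $(1,1)$-splittings of knots in $S^3$.
A torus knot has a standard $(1,b)$-splitting $S_b$, obtained by slightly moving the Heegaard torus that contains it.
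Any $b-1$ perturbations of $S_1$ give $S_b$.

\begin{theorem}\label{thm1}
Let $K$ be the $(p,q)$-torus knot, $2 \le p < q$.
Then $S_b$ is flippable if and only if $b \ge \min\{p, q-p\}$.
\end{theorem}

For example, the two $(1,1)$-splittings $S_1$ and $\overline{S}_1$ of the $(n+1,2n+3)$-torus knot
become equivalent after $n$ perturbations each, and no sooner.
For $b=1$, the obstruction in Theorem \ref{thm1} also follows from the classification of tunnels of torus knots \cite{BRZ}, \cite{Moriah}.

The proof applies in every positive genus.
It also gives examples that do not depend on labelling the sides.

\begin{theorem}\label{thm2}
For every $g \ge 1$ there is a closed oriented $3$-manifold $M$ with the following property.
For every $n \ge 1$, some knot in $M$ has two $(g,1)$-splittings that are equivalent as Heegaard splittings of $M$,
but remain inequivalent after fewer than $n$ perturbations each.
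For $g=1$ we can take $M=S^3$.
For $g \ge 3$ we can arrange that the perturbed surfaces are not isotopic relative to the knot even if the labels $\pm$ are ignored.
\end{theorem}

With the labels ignored, bridge surfaces of torus knots are understood through the work of
Morimoto \cite{Morimoto}, Scharlemann and Tomova \cite{ST}, Ozawa \cite{Ozawa}, and Zupan \cite{Zupan2}.
Combining their results with Theorem \ref{thm1}, we get the classification up to equivalence.

\begin{theorem}\label{thm3}
The number of equivalence classes of $(g,b)$-splittings of the $(p,q)$-torus knot, $2 \le p<q$, is
\[
\begin{cases}
0 & \text{if $g=0$ and $b<p$,}\\
2 & \text{if $g=1$ and $b<\min\{p,q-p\}$,}\\
1 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

For the proof, we follow the torus $T$ containing $K$ through a one-parameter family of sweepouts,
in the manner of \cite{RS}, \cite{Johnson1}, \cite{JT}.
A level surface that meets $K$ in few points can meet $T$ only in restricted slopes.
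This observation underlies the computations of bridge number and distortion of torus knots in \cite{Schultens} and \cite{Pardon}.
We use it to attach a sign to a sweepout,
which records whether an essential level curve of $T$ winds more often around $H_-$ or around $H_+$.
When $b<\min\{p,q-p\}$, the sign is preserved by isotopy and reversed by a flip.

\section{Curves on Heegaard surfaces}\label{sec2}

Suppose that $M$ has a Heegaard splitting of genus $k \ge 0$ and that $H_1(M) \cong \Z^k$.
Let $M = H_- \cup_\Sigma H_+$ be the stabilization of this splitting, of genus $k+1$.
(For Theorem \ref{thm1} only $k=0$ is needed, and then $\Sigma$ is a Heegaard torus of $S^3$.)

Let $L_\pm$ be the kernel of $H_1(\Sigma) \to H_1(H_\pm)$.
Before the stabilization, the two kernels are direct summands of rank $k$ whose sum has rank $k$, so they coincide.
Hence $H_1(\Sigma)$ has a symplectic basis $x_0,y_0,\ldots,x_k,y_k$ with
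\[
L_+ = \langle x_0, x_1, \ldots, x_k \rangle, \qquad L_- = \langle y_0, x_1, \ldots, x_k \rangle .
\]
An oriented curve $\gamma \subset \Sigma$ that is null-homologous in $M$ has its class in $L_+ + L_-$.
We define integers $w_\pm(\gamma)$ by
\[
[\gamma] \equiv w_-(\gamma)\, x_0 + w_+(\gamma)\, y_0 \mod \langle x_1,\ldots,x_k \rangle .
\]
Thus $w_\pm(\gamma)$ is the image of $[\gamma]$ in $(L_+ + L_-)/L_\pm \cong \Z$,
and its absolute value does not depend on the basis.
We use the same notation for curves on the levels of a bicollar of $\Sigma$, with $H_+$ on the upper side.

\begin{lemma}\label{lem1}
Let $\gamma$ and $\gamma'$ be simple closed curves on levels of the bicollar, both null-homologous in $M$.
\begin{enumerate}
\item If $\gamma$ is below $\gamma'$, then $|\lk(\gamma,\gamma')| = |w_-(\gamma)\, w_+(\gamma')|$.
\item The framing of $\gamma$ given by its level is $\pm w_-(\gamma)\, w_+(\gamma)$.
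\item The projections of $\gamma$ and $\gamma'$ to $\Sigma$ have algebraic intersection number
\[
\pm\bigl(w_-(\gamma)\, w_+(\gamma') - w_+(\gamma)\, w_-(\gamma')\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A class of $L_-$ on the lower level bounds a chain below that level, and
a class of $L_+$ on the upper level bounds a chain above that level.
So in (1) we may replace $\gamma$ by $w_-(\gamma)x_0$ and $\gamma'$ by $w_+(\gamma')y_0$.
The lower copy of $x_0$ and the upper copy of $y_0$ form a Hopf link in the ball where the stabilization was made.
This gives (1), and (2) is the case where $\gamma'$ is a vertical push-off of $\gamma$.
Statement (3) holds because the basis is symplectic.
\end{proof}

For $(m,n) \in \Z^2$, let $e(m,n) \in \{-1,0,1\}$ be the sign of $|n|-|m|$.

\begin{lemma}\label{lem2}
If $|mn| \ge 2$, $|m'n'| \ge 2$ and $|mn'-nm'| \le 1$, then $e(m,n) = e(m',n')$.
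\end{lemma}

\begin{proof}
Suppose not.
After exchanging the two pairs or the two coordinates, we may assume that $|m|<|n|$ and $|n'| \le |m'|$.
Then $|m'| \ge 2$, and
\[
|mn'-nm'| \ge |n||m'| - |m||n'| \ge (|n|-|m|)\,|m'| \ge 2,
\]
a contradiction.
\end{proof}

\section{Bridge splittings}\label{sec3}

We recall some standard notions; see \cite{ST} for details.
The arcs of $K \cap H_\pm$ are {\em bridges}, and a disk of parallelism between a bridge and $\Sigma$, otherwise disjoint from $K$, is a {\em bridge disk}.
Bridge disks on opposite sides form a {\em cancelling pair} if they meet in just one point, which lies on $K$.
There are three ways to enlarge a $(g,b)$-splitting.
\begin{itemize}
\item A {\em perturbation} introduces a cancelling pair near a point of $K \cap \Sigma$ and gives a $(g,b+1)$-splitting.
\item A {\em stabilization} adds a tube along an arc that is parallel into $\Sigma$ in the complement of $K$, and gives a $(g+1,b)$-splitting.
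Up to equivalence, the result depends neither on the arc nor on the side that contains it.
Stabilization commutes with perturbation.
\item For $b \ge 2$, a {\em meridional stabilization} adds a tube along a bridge and gives a $(g+1,b-1)$-splitting.
\end{itemize}
A splitting that does not arise in any of these ways is {\em irreducible}.
If two compressing disks for $\Sigma - K$ on opposite sides meet in one point, then $\Sigma$ is a stabilization.

\vspace{0.2cm}

Let $S^3 = V_1 \cup_T V_2$ be a genus one Heegaard splitting.
An essential simple closed curve on $T$ has {\em type} $(r,s)$ if
it represents $r$ in $H_1(V_1) \cong \Z$ and $s$ in $H_1(V_2) \cong \Z$.
Two parallel copies of such a curve have linking number $\pm rs$.
From now on, $K \subset T$ is a curve of type $(p,q)$ with $2 \le p<q$.
The minimal intersection number of $K$ with a curve of type $(r,s)$ is $|ps-qr|$.

Fix a bicollar $T \times [-1,1]$ of $T = T \times \{0\}$ whose negative half lies in $V_1$.
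Let $f \colon T \to [-1,1]$ be a smooth function such that $f|_K$ has exactly $2b$ zeros, all transverse.
The graph of $f$ is a $(1,b)$-splitting of $K$, since the vertical disks between $K$ and the graph are bridge disks.
We label the side containing the core of $V_1$ by $H_-$, and call this splitting {\em standard}.

\begin{lemma}\label{lem3}
The standard $(1,b)$-splittings form a single equivalence class $S_b$.
Every perturbation of $S_b$ is equivalent to $S_{b+1}$.
\end{lemma}

\begin{proof}
Let $f$ and $f'$ be two functions as above.
After an isotopy of $T$ preserving $K$, extended to $S^3$ as a product on the bicollar,
$f|_K$ and $f'|_K$ have the same zeros and the same signs.
Then the graphs of $(1-\lambda)f+\lambda f'$, $0 \le \lambda \le 1$, are all transverse to $K$, and give the equivalence.
A perturbation at a point of $K \cap S_b$ can be made by changing $f$ near that point so that one zero of $f|_K$ becomes three.
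\end{proof}

In particular, if $S_b$ is flippable, then so is $S_{b+1}$.

\section{Proof of Theorem \ref{thm1}: Constructing the flips}\label{sec4}

Let $c_1$ and $c_2$ be disjoint curves of type $(r,s) \ne \pm(p,q)$ on $T$ that meet $K$ minimally.
They divide $T$ into annuli $B_1$ and $B_2$.
Let $B_j^i$ be the annulus obtained by pushing the interior of $B_j$ slightly into $V_i$.
With $b=|ps-qr|$, we have the following.
\begin{itemize}
\item[($\ast$)] Both $B_1^1 \cup B_2^2$ and $B_2^1 \cup B_1^2$ are standard $(1,b)$-splittings.
The annulus $B_1$ lies in $H_+$ for the first, and in $H_-$ for the second.
\end{itemize}
Note that if the $c_j$ are longitudes of $V_i$, then $B_1^i$ and $B_2^i$ are isotopic by an isotopy of $V_i$ fixing $T$.

\begin{claim}\label{claim1}
$S_{q-p}$ is flippable.
\end{claim}

\begin{proof}
Take $(r,s)=(1,1)$, so that $b=q-p$.
The $c_j$ are longitudes of both solid tori.
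Hence an isotopy of $S^3$ fixing $T$ carries $B_1^1 \cup B_2^2$ to $B_2^1 \cup B_1^2$.
It fixes $K$ and $B_1$, so by ($\ast$) it exchanges the labels.
\end{proof}

Next take $(r,s)=(0,1)$, so that $b=p$.
Now the $c_j$ bound disjoint meridian disks $D_j$ of $V_1$ and are longitudes of $V_2$.
Let $F=B_2^2$, which is parallel in $V_2$ to both $B_1$ and $B_2$, and put
\[
P = D_1 \cup F \cup D_2 .
\]
The knot meets each $B_j$ in $p$ spanning arcs, and the two regions of parallelism contain bridge disks for them.
So $P$ is a $(0,p)$-splitting.
We label the side containing $B_1$ by $H_+$.
Let $Z_j \subset V_1$ be the cylinder bounded by $D_1 \cup B_j \cup D_2$.

\begin{claim}\label{claim2}
The stabilization of $P$ is equivalent to both $S_p$ and $\overline{S}_p$.
In particular, $S_p$ is flippable.
\end{claim}

\begin{proof}
The axis of $Z_j$ is parallel in $Z_j$ to a spanning arc of $B_j$ disjoint from $K$, and this arc is parallel in $V_2$ to an arc of $F$.
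So adding a tube to $P$ along the axis of $Z_j$ is a stabilization.
Up to an isotopy fixing $T$, the resulting surface is $B_j^1 \cup F$.
This is $B_1^1 \cup B_2^2$ for $j=1$, and it is isotopic to $B_2^1 \cup B_1^2$ for $j=2$.
In both cases the side containing $B_1$ inherits the label $H_+$ from $P$.
By ($\ast$), we get $S_p$ for $j=1$ and $\overline{S}_p$ for $j=2$.
\end{proof}

By Claims \ref{claim1} and \ref{claim2} and Lemma \ref{lem3}, $S_b$ is flippable whenever $b \ge \min\{p,q-p\}$.

\section{Proof of Theorem \ref{thm1}: The sign of a sweepout}\label{sec5}

Let $H$ be a genus $k$ Heegaard splitting of a closed oriented manifold $M$ with $H_1(M) \cong \Z^k$.
Identify $M$ with $S^3 \# M$, where the sum is made at a point of $S_b - T$.
Then $T$ and $K$ lie in a ball in $M$.
Forming connected sums so that the labels match, we get two $(k+1,b)$-splittings
\[
\Sigma = S_b \# H, \qquad \Sigma' = \overline{S}_b \# H
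\]
of $K$ in $M$.
Both surfaces agree with $S_b$ near $T$.
As Heegaard splittings, both are the stabilization of $H$, so Section \ref{sec2} applies to them.
The remaining half of Theorem \ref{thm1} is the case $k=0$ of the following.

\begin{proposition}\label{prop1}
If $b<\min\{p,q-p\}$, then $\Sigma$ and $\Sigma'$ are not equivalent.
\end{proposition}

Suppose that $b<\min\{p,q-p\}$, and that an isotopy $\varphi_u$ ($0 \le u \le 1$) of $(M,K)$,
starting at the identity, carries $\Sigma'$ to $\Sigma$ and respects the labels.

Choose a sweepout $h \colon M \to [-1,1]$ for $\Sigma$ as follows.
The sets $h^{-1}(\pm 1)$ are spines of $H_\pm$ disjoint from $K$.
Their complement is a product $\Sigma \times (-1,1)$ on which $h$ is the projection, and $h^{-1}(0)=\Sigma$.
Since the bridges are trivial, we can arrange that $h|_K$ is a Morse function with exactly $2b$ critical points.
Put
\[
f_u = h \circ \varphi_u|_T \colon T \to [-1,1].
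\]

We now put $\varphi_u$ in general position by a small smooth change.
Afterwards it need not preserve $K$, but $f_u|_K$ is still a Morse function with $2b$ critical points.
So {\em every level set of $f_u$ meets $K$ in at most $2b$ points}.

First we arrange that each $\varphi_u(T)$ meets the spines in a finite set.
By compactness, there is $c<1$ such that for every $u$ the set $\{|f_u| \ge c\}$ lies in an open disk of $T$.
Then we make the path $f_u$ generic in the sense of Cerf \cite{Cerf} over a neighborhood of $[-c,c]$,
by moving $\varphi_u(T)$ slightly in the vertical direction.
Only values in this neighborhood are considered below.
For all but finitely many $u$, the function $f_u$ is Morse with distinct critical values.
At each exceptional $u$, either there is one birth-death point and the critical values are distinct,
or $f_u$ is Morse and exactly two critical points have the same value.

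An {\em essential curve of $f_u$} is a component $\gamma$ of a regular level set that is essential in $T$.
Its image $\varphi_u(\gamma)$ lies on a level of $h$ and in a ball, so it is null-homologous in $M$.
We write $w_\pm(\gamma)$ for $w_\pm(\varphi_u(\gamma))$.

\begin{claim}\label{claim3}
If $\gamma$ is an essential curve of $f_u$ of type $(r,s)$, then
\[
|w_-(\gamma)\, w_+(\gamma)| = |rs| \ge 2 .
\]
Moreover, for fixed $u$ the numbers $|w_\pm(\gamma)|$ do not depend on $\gamma$.
\end{claim}

\begin{proof}
The level set containing $\gamma$ bounds a subsurface of $T$, so it contains a second curve of the same type.
Each of the two meets $K$ at least $|ps-qr|$ times.
Hence $|ps-qr| \le b$.
Up to sign, the types with $|rs| \le 1$ are $(0,1)$, $(1,0)$, $(1,1)$ and $(1,-1)$.
For these, $|ps-qr|$ is $p$, $q$, $q-p$ and $q+p$ respectively, all greater than $b$.
So $|rs| \ge 2$.

The torus $\varphi_u(T)$ and the level of $h$ are transverse along $\varphi_u(\gamma)$, so they give it the same framing.
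Lemma \ref{lem1}(2) now gives the equality.

Let $\gamma'$ be another essential curve of $f_u$.
After moving it to a nearby regular level and exchanging the names if necessary, we may assume that $\gamma$ is below $\gamma'$.
The two curves are disjoint, hence parallel in $T$, so their linking number is $\pm rs$.
By Lemma \ref{lem1}(1),
\[
|w_-(\gamma)\,w_+(\gamma')| = |rs| = |w_-(\gamma)\,w_+(\gamma)| = |w_-(\gamma')\,w_+(\gamma')| .
\]
Since $rs \ne 0$, we get $|w_\pm(\gamma')| = |w_\pm(\gamma)|$.
\end{proof}

If $f_u$ has an essential curve $\gamma$, we define
\[
\varepsilon(u) = e\bigl(w_-(\gamma), w_+(\gamma)\bigr).
\]
This is well defined by Claim \ref{claim3}.
A component of a regular level set persists under a small change of $u$.
So $\varepsilon$ is a locally constant function on an open subset of $[0,1]$.
We next describe the parameters where it is not defined.

\begin{claim}\label{claim4}
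Suppose that $f_u$ has no essential curve.
Then $u$ is exceptional, and some level set $f_u^{-1}(t_0)$ has a component $\Gamma$ that
consists of two saddles and four edges, each joining one saddle to the other.
Furthermore, for small $\delta>0$, each of the sets $\{f_u \le t_0-\delta\}$ and $\{f_u \ge t_0+\delta\}$
lies in a union of disjoint disks of $T$.
\end{claim}

\begin{proof}
Call a subset of $T$ {\em small} if it lies in a union of disjoint disks.
For a regular value $t$, every component of $f_u^{-1}(t)$ bounds a disk in $T$.
The complement of the maximal such disks is a punctured torus.
So exactly one of $\{f_u \le t\}$ and $\{f_u \ge t\}$ is small.
It is the first when $t \le -c$ and the second when $t \ge c$.
Hence there is a critical value $t_0$ such that $\{f_u \le t_0-\delta\}$ and $\{f_u \ge t_0+\delta\}$ are both small.

Every curve at the levels $t_0 \pm \delta$ separates $T$.
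So $H_1(T)$ is generated by the homology of the pieces into which these curves cut $T$.
The small pieces, the disks and the annuli contribute nothing.
The other pieces form a regular neighborhood of the union $\Gamma$ of those components of $f_u^{-1}(t_0)$ that contain a saddle.
Therefore $H_1(\Gamma) \to H_1(T)$ is onto.

The graph $\Gamma$ is $4$-valent with at most two vertices.
Orient it as the boundary of the sublevel set.
Then incoming and outgoing half-edges alternate around each vertex.
So an edge that is a loop joins adjacent half-edges, and is isotopic to a curve at one of the levels $t_0 \pm \delta$.
It is therefore null-homologous in $T$.
If $\Gamma$ has a loop, then by counting half-edges it has a loop at every vertex,
and the quotient of $H_1(\Gamma)$ by the loops has rank at most one.
This is impossible.
So $\Gamma$ has no loop, and it is as described.
\end{proof}

\begin{claim}\label{claim5}
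Suppose that $f_u$ has no essential curve.
Then $\varepsilon(u')=\varepsilon(u'')$ for all $u'<u<u''$ sufficiently close to $u$.
\end{claim}

\begin{proof}
Take $\Gamma$, $t_0$ and $\delta$ from Claim \ref{claim4}.
The parameters $u'$ and $u''$ are not exceptional, so $f_{u'}$ and $f_{u''}$ have essential curves $\gamma'$ and $\gamma''$.
The sets $\{f_{u'} \le t_0-\delta\}$ and $\{f_{u'} \ge t_0+\delta\}$ are still small.
Hence $\gamma'$ lies at a level between the two saddles of $f_{u'}$ that are near the vertices of $\Gamma$.
It follows that $\gamma'$ is close to a component of a smoothing of $\Gamma$.
That is, it follows a closed path in $\Gamma$ that uses no edge twice and turns onto an adjacent half-edge at each vertex.

The same smoothing has a second essential component, so this path does not use all four edges.
As every edge joins the two vertices, the path is a simple cycle $C'$ made of two edges.
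In the same way, $\gamma''$ follows a simple cycle $C''$ made of two edges.

The map $\varphi_u$ embeds $\Gamma$ in the surface $h^{-1}(t_0)$.
At the two vertices this surface is tangent to $\varphi_u(T)$, so adjacent half-edges in $T$ are also adjacent in $h^{-1}(t_0)$.
The projections of $\varphi_{u'}(\gamma')$ and $\varphi_{u''}(\gamma'')$ to $h^{-1}(t_0)$ are homotopic to $\varphi_u(C')$ and $\varphi_u(C'')$.
We compute the algebraic intersection number of these two cycles in $h^{-1}(t_0)$.

\vspace{0.2cm}

Case $1$. $C'$ and $C''$ have both edges or no edge in common.

Then they coincide, or they touch at the two vertices without crossing.
The intersection number is $0$.

\vspace{0.2cm}

Case $2$. $C'$ and $C''$ have exactly one edge in common.

Then they are simple closed curves whose intersection is a single arc.
The intersection number is $0$ or $\pm 1$.

\vspace{0.2cm}

In both cases, Lemma \ref{lem1}(3) gives
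\[
|w_-(\gamma')\,w_+(\gamma'') - w_+(\gamma')\,w_-(\gamma'')| \le 1 .
\]
By Claim \ref{claim3} and Lemma \ref{lem2}, $\varepsilon(u')=\varepsilon(u'')$.
\end{proof}

By Claims \ref{claim4} and \ref{claim5}, $\varepsilon$ is defined for all but finitely many $u$, and it takes only one value.

It remains to compare the two ends.
By Lemma \ref{lem3}, we may assume from the start that
$S_b$ meets $T$ transversely in $2b$ parallel essential curves, each crossing $K$ once.
Let $\gamma$ be one of them, of type $(r,s)$.
It is a curve of transverse intersection of $T$ with both $\Sigma$ and $\Sigma'$.
The pair $(|w_-|,|w_+|)$ of $\gamma$ is $(|r|,|s|)$ with respect to $\Sigma$, and $(|s|,|r|)$ with respect to $\Sigma'$.

Before the general position change, $\varphi_0$ was the identity and $\varphi_1$ carried $\Sigma'$ to $\Sigma$ respecting the labels.
So $\gamma$ was an essential curve of both $f_0$ and $f_1$, and it persists after that change.
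Hence
\[
\varepsilon(0) = e(r,s), \qquad \varepsilon(1) = e(s,r) = -e(r,s).
\]
The integers $r$ and $s$ are coprime, and $|rs| \ge 2$ by Claim \ref{claim3}.
So $|r| \ne |s|$ and $\varepsilon(0) \ne \varepsilon(1)$, a contradiction.
This proves Proposition \ref{prop1} and completes the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}: Higher genus}\label{sec6}

Let $k=g-1$, and let $M$ and $H$ be as in Section \ref{sec5}.
For instance, $M$ can be the connected sum of $k$ copies of $S^1 \times S^2$, which is $S^3$ when $g=1$.
Take $(p,q)=(n+1,2n+3)$, so that $\min\{p,q-p\}=n+1$.
The $(g,1)$-splittings $S_1 \# H$ and $\overline{S}_1 \# H$ are equivalent as Heegaard splittings.
By Lemma \ref{lem3}, after $j$ perturbations they become $S_{j+1} \# H$ and $\overline{S}_{j+1} \# H$.
By Proposition \ref{prop1}, these are inequivalent for $j<n$.

Now let $g \ge 3$, so that $k \ge 2$.
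To rule out isotopies that exchange the labels, we use the following result of Johnson.

\begin{lemma}[\cite{Johnson1}]\label{lem4}
Let $H$ be a Heegaard splitting of a closed orientable $3$-manifold, of genus $k \ge 2$ and Hempel distance $d$.
If a stabilization of $H$ is isotopic to itself with the sides exchanged, then its genus is at least $\min\{2k, d/2\}$.
\end{lemma}

We choose $H$ with $d>2g$ as follows.
Let $W$ be a handlebody of genus $k$, and let $\Lambda$ be the closure of its set of meridians in the space of projective measured laminations of $\partial W$.
This is a proper closed subset \cite{Masur}.
Let $\psi$ be a pseudo-Anosov map of $\partial W$ acting trivially on homology \cite{Thurston}.
We may assume that neither invariant lamination of $\psi$ is in $\Lambda$:
conjugate $\psi$ by a high power of an independent pseudo-Anosov map whose attracting lamination is outside $\Lambda$.
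Gluing two copies of $W$ by $\psi^m$ gives a manifold with first homology $\Z^k$,
and the distance of this splitting tends to infinity with $m$ \cite{Hempel}, \cite{AS}.
Let $M$ and $H$ be given by a large $m$.

Since $g<\min\{2k,d/2\}$, Lemma \ref{lem4} shows that no isotopy exchanges the sides of the genus $g$ stabilization of $H$.
Hence any isotopy between the surfaces $S_{j+1} \# H$ and $\overline{S}_{j+1} \# H$ respects the labels.
For $j<n$ there is no such isotopy of $(M,K)$, and Theorem \ref{thm2} follows.

\section{Proof of Theorem \ref{thm3}: Counting the splittings}\label{sec7}

We return to $K \subset S^3$.
In the next lemma and in Claim \ref{claim6}, the labels $\pm$ are ignored and isotopies are isotopies of $(S^3,K)$.

\begin{lemma}\label{lem5}
The following are known.
\begin{enumerate}
\item A $(0,b)$-splitting of $K$ exists exactly when $b \ge p$ \cite{Schubert}, and it is unique up to isotopy \cite{Ozawa}.
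\item The $(1,1)$-splitting of $K$ is unique up to isotopy \cite{Morimoto}.
\item Every irreducible splitting of $K$ of positive genus is a $(1,1)$-splitting.
This is \cite{Zupan2} for $p \ge 3$.
For $p=2$ there is no such splitting \cite{ST}.
\end{enumerate}
\end{lemma}

For $g \ge 1$, let $S_{g,b}$ be the result of stabilizing $S_b$ a total of $g-1$ times.
The next claim is a routine consequence of Lemma \ref{lem5}, and we include the deduction.

\begin{claim}\label{claim6}
For $g \ge 1$, every $(g,b)$-splitting $\Sigma$ of $K$ is isotopic to $S_{g,b}$.
\end{claim}

\begin{proof}
We use induction on $3g+b$.
If $\Sigma$ is irreducible, apply Lemma \ref{lem5}(2) and (3).
If $\Sigma$ is a perturbation, apply the induction hypothesis and Lemma \ref{lem3}.
If $\Sigma$ is a stabilization and $g \ge 2$, apply the induction hypothesis.
If $\Sigma$ is the stabilization of a sphere, then that sphere is obtained from $P$ by perturbations, by Lemma \ref{lem5}(1),
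and we apply Claim \ref{claim2} and Lemma \ref{lem3}.

So suppose that $\Sigma$ is obtained from a $(g-1,b+1)$-splitting $\Sigma^*$ by adding a tube along a bridge $\beta$.

\vspace{0.2cm}

Case $1$. $\Sigma^*$ is not isotopic to $P$.

By induction or by Lemma \ref{lem5}(1), $\Sigma^*$ is a perturbation.
Each of the two small bridges of a perturbation cancels with both of its neighbors,
because the bridge disk of the outer neighbor can be chosen to meet the small disk only at their common point of $K$.
Every cancelling pair comes from a perturbation \cite{ST}.
Repeating this along $K$, we find a cancelling pair $(D,E)$ in which $D$ is a bridge disk for $\beta$.
After the tube is added, $D$ and the frontier of a neighborhood of $E$ give compressing disks for $\Sigma-K$,
on opposite sides, that meet in one point.
So $\Sigma$ is a stabilization, a case already treated.

\vspace{0.2cm}

Case $2$. $\Sigma^*=P$.

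Since $B_1^2$ and $B_2^2$ are isotopic relative to $T$, we may assume that $\beta \subset B_1$.
Let $Q$ be the ball bounded by $P$ that contains $B_2$.
It is $Z_2$, thickened slightly across $B_2$.
The surface $\Sigma$ bounds $Q \cup N(\beta)$, where $N(\beta)$ is a regular neighborhood.
The $p$ arcs of $K \cap B_1$ are vertical lines on the side of the cylinder $Z_1$.
So, without crossing $K$, we can enlarge $N(\beta)$ to its union with a slightly thinner copy of $Z_1$.
After this, $\Sigma$ is the graph of a function on $T$ that is positive on a neighborhood of $B_2 \cup \beta$ and negative outside it.
Hence it is standard.
\end{proof}

\begin{claim}\label{claim7}
$P$ and $S_{2,1}$ are flippable.
\end{claim}

\begin{proof}
There is an isotopy of $T$, sliding along $K$, that exchanges $c_1$ with $c_2$ and $B_1$ with $B_2$.
Extend it to $S^3$.
The sphere $P$ is determined by $c_1 \cup c_2$ up to isotopy fixing $T$, so $P$ is flippable.

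For $S_{2,1}$, choose a point $x \in K$, a small disk $\Delta \subset T-K$ near $x$, and a short arc $\alpha \subset T$ from $x$ to $\partial\Delta$.
Let $U = (T - \operatorname{int}\Delta) \times [-1,1]$.
Push a finger of $\partial U$ along $\{x\} \times [0,1]$ until it has just crossed $K$, and call the resulting surface $R_+$.
Define $R_-$ in the same way, using $\{x\} \times [-1,0]$.
Within the rectangle $\alpha \times [-1,1]$, the two guiding arcs are isotopic through arcs from $\partial U$ to $x$.
So an isotopy of $(S^3,K)$ carries $R_+$ to $R_-$ and matches the sides that come from $U$.

The torus $T \times \{1\}$ with its finger is a standard splitting $S_1$.
We get $R_+$ from it by tubing vertically to $T \times \{-1\}$, which bounds a neighborhood of a core of $H_-$.
The tube and this neighborhood miss the vertical bridge disk of $H_-$.
The part of $H_-$ between the two tori, with a neighborhood of that bridge disk removed, is a product disjoint from $K$.
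So the tubing is a stabilization.
Thus $R_+$ is $S_{2,1}$, with $U$ on the side $H_-$.
By the same argument, $R_-$ is $S_{2,1}$, with $U$ on the side $H_+$.
Hence the isotopy above flips $S_{2,1}$.
\end{proof}

Every $(0,b)$-splitting is isotopic to an iterated perturbation of $P$.
A perturbation can be slid along the knot, so the result does not depend, up to equivalence, on where the perturbations are made.
Hence every $(0,b)$-splitting is flippable by Claim \ref{claim7}.
By Claim \ref{claim7} and Lemma \ref{lem3}, so is every $S_{g,b}$ with $g \ge 2$.
By Lemma \ref{lem5}(1) and Claim \ref{claim6}, for each $(g,b)$ there is at most one splitting when the labels are ignored.
It gives one equivalence class if it is flippable and two if it is not.
Theorem \ref{thm1} decides the remaining case $g=1$, and Theorem \ref{thm3} follows.

\begin{remark}
By Claim \ref{claim7}, one stabilization always makes $S_1$ and $\overline{S}_1$ equivalent.
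So keeping the genus fixed is essential in Theorems \ref{thm1} and \ref{thm2}.
Our argument uses a torus containing the knot.
It does not decide whether the number of perturbations is also unbounded among hyperbolic knots,
or in $S^3$ when the labels $\pm$ are ignored.
\end{remark}

\end{document}
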